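\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{main-theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Roughness removes the observational limit]{Roughness removes the observational limit in the Calder\'on problem with noisy measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Calder\'on problem when the Dirichlet-to-Neumann map is observed once, with a Gaussian white noise of fixed size. The known results recover only boundary values of the conductivity and of its normal derivative. We show that the noise can be removed completely, almost surely, whenever the elliptic measure is nowhere square integrable, and that interior recovery is impossible when this measure is square integrable. As a consequence, one noisy measurement determines a typical continuous conductivity everywhere in a disc, and every Lipschitz conductivity in a snowflake-like domain of any dimension. For the white noise of $H^\beta$ on a smooth boundary, and non-integer $s$, the noise can be removed for typical $C^s$ conductivities exactly when $\beta\le -s$.
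\end{abstract}

\maketitle

\section{Introduction and main results}

We ask whether the \textit{conductivity} of a body can be computed exactly, throughout its interior, from one set of boundary \textit{measurements} polluted by a noise of fixed size. The body is a bounded domain $D\subset\RR^d$, $d\ge2$, which is non-tangentially accessible (NTA) in the sense of \cite{JK}. Lipschitz domains and the Koch snowflake are examples. A conductivity is a measurable function $\gamma$ in $D$ lying between two positive constants. A \textit{state} is a real Lipschitz function on $\partial D$, and the same letter denotes any Lipschitz extension of it to $\RR^d$. The ideal data are given by the Dirichlet-to-Neumann map
\[
\Lambda_\gamma(f,g)=\int_D\gamma\nabla u_f\cdot\nabla g,\qquad\text{where }\ \nabla\cdot(\gamma\nabla u_f)=0\ \text{ and }\ u_f-f\in H^1_0(D).
\]

Write $\Delta(x,r)=B(x,r)\cap\partial D$ for the surface ball centered at $x\in\partial D$. To define the noise, we fix a finite measure $\sigma$ with support $\partial D$ such that
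\begin{equation}\label{eq:frostman}
\sigma(\Delta(x,r))\lesssim r^a\qquad\text{for some } a>d-2 .
\end{equation}
On a Lipschitz boundary one takes the surface measure, and on the snowflake the Hausdorff measure. Let $\{e_n\}$ be an orthonormal basis of $\cH=L^2(\sigma)$, and let $X_{mn}$ be independent standard real Gaussian variables. The measurements are
\begin{equation}\label{eq:model}
\cN_\gamma(f,g)=\Lambda_\gamma(f,g)+\cE(f,g),\qquad \cE(f,g)=\sum_{m,n}(f|e_m)_\cH(g|e_n)_\cH X_{mn}.
\end{equation}
This is the real form of the model of Caro and Garc\'ia \cite{CG}. Multiplying $\cE$ by any positive constant changes nothing below.

We call a quantity depending on $\gamma$ \textit{recoverable} in a class of conductivities if there is one Borel function of countably many measurements which, for each $\gamma$ in the class, equals that quantity almost surely. For this purpose $\gamma$ is an element of $L^1(D)$, the map $\Lambda_\gamma$ is encoded by its values on pairs of monomials, and a closed set is encoded by the members of a countable base that it meets.

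Caro and Garc\'ia posed the problem of recovering $\gamma$, allowing $\gamma$ and $\partial D$ to be as smooth as needed. Caro and Mero\~no \cite{CM} showed that wave packets reach a limit after the first normal derivative of $\gamma$ on the boundary, and raised the possibility that interior recovery is impossible. We show that the obstruction is the smoothness itself.

The relevant object is the \textit{elliptic measure} $\omega=\omega_\gamma$. We fix $X_0\in D$ and define it by $u_f(X_0)=\int f\,\dd\omega$. Away from the support of $f$, the current produced by $f$ is a continuous multiple of $\omega$. The signal-to-noise ratio of a state $g\ge0$ concentrated there is therefore proportional to $\int g\,\dd\omega/\norm{g}_{L^2(\sigma)}$. This ratio is unbounded exactly near the points of the closed set
\[
\Sigma_\gamma=\{x\in\partial D:\ \text{there is no $r>0$ such that $\omega_\gamma|_{\Delta(x,r)}$ has a density in } L^2(\sigma)\}.
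\]
The difficulty is that the states with a large ratio depend on the unknown conductivity at all scales. Our first theorem says that the noisy data suffice to find them.

\begin{main-theorem}\label{thm1}\sl
Let $D$ and $\sigma$ be as above, and consider the measurements \eqref{eq:model} with $\cH=L^2(\sigma)$.
\begin{enumerate}[label=(\alph*)]
\item The set $\Sigma_\gamma$ is recoverable in the class of all conductivities.
\item For any states $f$ and $g$, the number $\Lambda_\gamma(f,g)$ is recoverable in the class of conductivities with $\supp g\subset\Sigma_\gamma$. In particular, $\Lambda_\gamma$ is recoverable in the class of conductivities with $\Sigma_\gamma=\partial D$. So is $\gamma$ itself if $d=2$, or if $d\ge3$ and this class is restricted to Lipschitz conductivities.
\item If $\Sigma_\gamma=\emptyset$, and $\tilde\gamma$ is any conductivity equal to $\gamma$ near $\partial D$, then the laws of $\cN_\gamma$ and $\cN_{\tilde\gamma}$ are mutually absolutely continuous. Hence no procedure tells them apart almost surely.
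\end{enumerate}
\end{main-theorem}

The reconstruction of $\Lambda_\gamma$ is explicit and uses no a priori bounds on $\gamma$. It has three steps. First, pairs of small concentric bumps, for which the noise is negligible, show how $\omega$ splits from one scale to the next. The product \eqref{eq:pilot} of these splitting ratios gives $\omega$ up to a bounded factor. Next, this approximation is used to build states \eqref{eq:filter} that collect a fixed amount of current and a vanishing amount of noise. They give the exact quotient of any two currents at a point of $\Sigma_\gamma$. Finally, the formula \eqref{eq:assemble} assembles these quotients into $\Lambda_\gamma$. The same proof recovers $\Lambda_\gamma$ for symmetric, uniformly elliptic, matrix-valued conductivities.

Part (c) applies if $\partial D$ is smooth and $\gamma$ is H\"older continuous, so the problem of \cite{CG} has a negative answer for smooth media. The second theorem shows that the positive answer is nevertheless the typical one. Let $C_+(\overline D)$ be the set of positive continuous functions on $\overline D$, with the uniform topology.

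\begin{main-theorem}\label{thm2}\sl
Let $D$ and $\sigma$ be as above.
\begin{enumerate}[label=(\alph*)]
\item The set of $\gamma\in C_+(\overline D)$ with $\Sigma_\gamma=\partial D$ is a dense $G_\delta$.
\item If $\sigma(\Delta(x,r))\simeq r^a$ for all $x\in\partial D$ and $r\le1$, with $a>d-1$, then $\Sigma_\gamma=\partial D$ for every $\gamma\in C_+(\overline D)$.
\end{enumerate}
\end{main-theorem}

Thus, in the unit disc and with the noise of \cite{CG}, one realization determines a typical continuous conductivity at every point. By part (a) of Theorem~\ref{thm1}, it does so among all bounded measurable conductivities. In the Koch snowflake the same holds for \textit{every} continuous conductivity. If $d\ge3$, every Lipschitz conductivity is recovered in the domains of Theorem~\ref{thm2}(b). One such domain is obtained by revolving the snowflake about a coplanar axis disjoint from its closure.

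There is also a deterministic consequence. Suppose that $\Sigma_\gamma=\partial D$ and that $\Lambda_{\tilde\gamma}-\Lambda_\gamma$ is Hilbert--Schmidt on $L^2(\sigma)$. The two laws are then equivalent by the Cameron--Martin theorem, so Theorem~\ref{thm1} forces $\Lambda_{\tilde\gamma}=\Lambda_\gamma$. For smooth media, by contrast, any change of $\gamma$ away from the boundary modifies $\Lambda_\gamma$ by a smoothing operator.

The third theorem concerns the scale of errors introduced in \cite{CM}. Assume that $\partial D$ is smooth and $\sigma$ is its surface measure. For $\beta\le0$, let $\cN_{\beta,\gamma}$ be defined by \eqref{eq:model} with $\cH=H^\beta(\partial D)$, normed using the Laplace--Beltrami operator. Let $C^s_+(\overline D)$ be the set of positive functions in the H\"older space $C^s(\overline D)$.

\begin{main-theorem}\label{thm3}\sl
Let $\partial D$ be smooth, and let $s>0$ be a non-integer.
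\begin{enumerate}[label=(\alph*)]
\item There is a dense $G_\delta$ subset of $C^s_+(\overline D)$ in which $\Lambda_\gamma$ is recoverable from $\cN_{\beta,\gamma}$ for every $\beta\le-s$. So is $\gamma$ itself if $d=2$ or $s>1$.
\item If $-s<\beta\le0$, $\gamma\in C^s_+(\overline D)$, and $\tilde\gamma$ is any conductivity equal to $\gamma$ near $\partial D$, then the laws of $\cN_{\beta,\gamma}$ and $\cN_{\beta,\tilde\gamma}$ are mutually absolutely continuous.
\end{enumerate}
\end{main-theorem}

The proof of (a) averages wave packets, as in \cite{CM}, but places them in only one of the two arguments. The other argument is a fixed state, whose current crosses the whole body. The roughness of $\gamma$ transfers part of this current to high frequencies, where the wave packets detect it.

Let us place these results among earlier work. For ideal data, the problem of Calder\'on \cite{Cal} was solved for smooth conductivities with $d\ge3$ by Sylvester and Uhlmann \cite{SU}. To pass from $\Lambda_\gamma$ to $\gamma$ we use the theorems of Astala and P\"aiv\"arinta \cite{AP} and of Caro and Rogers \cite{CR}. Ideal data on domains with fractal boundary were studied in \cite{CHR}. With a noise of fixed size, \cite{CG} recovers $\gamma$ and $\partial_\nu\gamma$ on $\partial D$, \cite{CLLZ} recovers boundary values of electromagnetic and Lam\'e parameters, and \cite{CM} recovers finitely many terms of a pseudodifferential symbol. Abraham and Nickl \cite{AN} estimate $\gamma$ in the interior, with a logarithmic error, as the noise level tends to zero. We know of no earlier result on exact interior recovery at a fixed noise level. Our negative statements are the easy half of the theorems. The Hilbert--Schmidt property behind them is already used, for smooth domains, in \cite{AN}.

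Several tools come from potential theory. The expression of the current in terms of $\omega$ is a form of the Doob--Na\"im formula \cite{Do}, established in great generality by Kajino and Murugan \cite{KM}. The first singular elliptic measures were built in \cite{CFK,MM}, and our proof of Theorem~\ref{thm2}(a) is a variant, for scalar coefficients, of the Riesz product idea in \cite{MM}. For the Laplacian, Theorem~\ref{thm2}(b) follows from the much stronger dimension drop theorem of Azzam \cite{Az}. We only need a simple form of the touching ball argument from that subject.

Some questions are left open. If $\Sigma_\gamma$ contains an open set, Theorem~\ref{thm1} gives the local Dirichlet-to-Neumann map there, and results for local data such as \cite{PL} can be applied. We do not decide what happens when $\Sigma_\gamma$ is non-empty and nowhere dense. For $d\ge3$ and conductivities that are not Lipschitz, we recover only $\Lambda_\gamma$. We give no rates of convergence.

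Section~\ref{sec:ideal} contains the deterministic part of the argument. In Section~\ref{sec:white} we filter the white noise and prove Theorems~\ref{thm1} and~\ref{thm2}. Theorem~\ref{thm3} is proved in Section~\ref{sec:packets}.

The notation $A\lesssim B$ means $A\le CB$, and $A\simeq B$ means $A\lesssim B\lesssim A$. Constants may depend on $D$, $X_0$, $\sigma$, $s$ and on the conductivities and states that have been fixed, but not on scales or frequencies.

\section{Reading the elliptic measure from ideal data}\label{sec:ideal}

We begin with the known facts that we use. Since $D$ is NTA, there is $c>0$ such that, for $x\in\partial D$ and small $r$, both $B(x,r)\cap D$ and $B(x,r)\setminus\overline D$ contain a ball of radius $cr$. We call $A(x,r)$ the center of the interior one. Moreover, two points of $D$ at distance $\simeq r$ from $\partial D$ and $\lesssim r$ from each other are joined by a Harnack chain of bounded length. A positive solution takes comparable values at such points.

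The solutions $u_f$ are continuous on $\overline D$, and $u_f(X)=\int f\,\dd\omega^X$. By Harnack's inequality, $\omega^X\simeq\omega$ for $X$ in compact subsets of $D$. Let $G$ be the Green function with pole at $X_0$. It vanishes continuously on $\partial D$, and
\begin{equation}\label{eq:riesz}
\int g\,\dd\omega=-\int_D\gamma\nabla G\cdot\nabla g
\end{equation}
for Lipschitz $g$ vanishing near $X_0$. There are $M>1$ and $\alpha>0$ such that the following properties hold, uniformly in $x\in\partial D$ and small $r$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} One has $\omega^{A(x,r)}(\Delta(x,r))\gtrsim1$ and
\[
\omega(\Delta(x,2r))\lesssim\omega(\Delta(x,r))\simeq r^{d-2}G(A(x,r)).
\]
\item\label{P2} Let $u$ and $v$ be positive solutions in $D\cap B(x,Mr)$ that vanish continuously on $\Delta(x,Mr)$. Then $w=u/v$ extends continuously to $\overline D\cap B(x,r)$, and for $X,Y$ in this set
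\[
w(X)\simeq w(A(x,r)),\qquad |w(X)/w(Y)-1|\lesssim(|X-Y|/r)^\alpha .
\]
\end{enumerate}
These are due to \cite{CFMS} for Lipschitz domains and to \cite{JK} for the Laplacian in NTA domains. For a setting that includes ours see \cite{KM,Ch}. By \ref{P1}, the measure $\omega$ has full support and no atoms.

\begin{lemma}\label{lem:current}\sl
For every state $f$, the limit $\theta_f(x)=\lim_{X\to x}u_f(X)/G(X)$ exists and is continuous on $\partial D\setminus\supp f$. It is positive if $0\le f\not\equiv0$. If $f$ and $g$ have disjoint supports, then
\[
\Lambda_\gamma(f,g)=-\int g\,\theta_f\,\dd\omega .
\]
\end{lemma}

\begin{proof}
The first two claims follow by applying \ref{P2} to the solutions generated by the positive and negative parts of $f$.

Let $B$ be a ball centered on $\partial D$, and let $w\in H^1(D\cap B)$ be a non-negative solution vanishing continuously on $\partial D\cap B$. If $g\ge0$ is Lipschitz with compact support in $B$, we test the equation with $g\min(w/t,1)$ and let $t\to0^+$. The term in which the gradient falls on the minimum is non-negative, so
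\[
\int_D\gamma\nabla w\cdot\nabla g\le0 .
\]
Given $x\notin\supp f$ and $\varepsilon>0$, choose a small ball $B$ centered at $x$ with $|u_f/G-\theta_f(x)|\le\varepsilon$ in $D\cap B$. Taking $w=\varepsilon G\pm(u_f-\theta_f(x)G)$ and using \eqref{eq:riesz}, we get
\[
\Big|\Lambda_\gamma(f,g)+\int g\,\theta_f\,\dd\omega\Big|\le2\varepsilon\int g\,\dd\omega .
\]
By a partition of unity, this holds for every state $g\ge0$ with support disjoint from that of $f$. Let $\varepsilon\to0$ and use linearity in $g$.
\end{proof}

Next we introduce the states that probe $\omega$ at small scales. For $j\ge1$ set
\[
r_j=2^{-j},\qquad R_j=2^{-j+\sqrt j}.
\]
Let $Y_j$ be a maximal $r_j$-separated subset of $\partial D$, so that $\#Y_j\lesssim2^{jd}$. For each $z\in Y_{j+1}$ fix a \textit{parent} $y\in Y_j$ with $|z-y|<r_j$. Dividing the functions $(2-|x-y|/r_j)_+$ by their sum over $y\in Y_j$, we obtain states $\eta_{j,y}\ge0$ with
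\[
\sum_{y\in Y_j}\eta_{j,y}=1,\qquad \eta_{j,y}\gtrsim1\ \text{ on }\Delta(y,r_j),\qquad \eta_{j,y}=0\ \text{ off }\Delta(y,2r_j).
\]
Fix also states $0\le\psi_{j,y}\le1$, equal to $1$ on $\Delta(y,R_j)$ and to $0$ off $\Delta(y,2R_j)$. We say that $\eta$ is \textit{attached} to $(j,y)$ if $\eta=\eta_{j,y}$, or if $\eta=\eta_{j+1,z}$ and $y$ is the parent of $z$. None of these choices depends on $\gamma$.

\begin{lemma}\label{lem:local}\sl
Set $\vartheta_{j,y}=\theta_{1-\psi_{j,y}}(y)$. For large $j$, uniformly in $y\in Y_j$ and in $\eta$ attached to $(j,y)$,
\[
\Lambda_\gamma(\psi_{j,y},\eta)=\big(1+O(2^{-\alpha\sqrt j})\big)\,\vartheta_{j,y}\int\eta\,\dd\omega
\quad\text{and}\quad
\vartheta_{j,y}\int\eta\,\dd\omega\gtrsim2^{-j(d-2)-C\sqrt j}.
\]
\end{lemma}

\begin{proof}
Write $\psi=\psi_{j,y}$, $R=R_j$ and $u=u_{1-\psi}$. Since $\Lambda_\gamma(1,\eta)=0$, Lemma~\ref{lem:current} gives $\Lambda_\gamma(\psi,\eta)=\int\eta\,\theta_{1-\psi}\,\dd\omega$. The state $\eta$ vanishes off $\Delta(y,2r_j)$, so the first claim follows from \ref{P2} for $u/G$ with $r=R/M$. With $A=A(y,R/M)$, the properties \ref{P2} and \ref{P1} also give
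\[
\vartheta_{j,y}\simeq\frac{u(A)}{G(A)}\simeq\frac{u(A)\,R^{d-2}}{\omega(\Delta(y,R))}.
\]
The connected shell $\{4R\le|X-y|\le4R/c\}$ contains the centers of the interior and exterior balls in $B(y,4R/c)$. Hence it contains a point $y'\in\partial D$. On $\Delta(y',R)$ we have $1-\psi=1$, so $u(A(y',R))\gtrsim1$ by \ref{P1}. A Harnack chain then gives $u(A)\gtrsim1$. Finally, $O(\sqrt j)$ applications of the doubling inequality give $\int\eta\,\dd\omega\gtrsim2^{-C\sqrt j}\omega(\Delta(y,R))$.
\end{proof}

We also need to know how $\omega$ changes with the conductivity. If $\tilde u_f$ denotes the solution for another conductivity $\tilde\gamma$, testing both equations with $\tilde u_f-u_f$ gives
\begin{equation}\label{eq:energy}
\norm{\nabla(\tilde u_f-u_f)}_{L^2(D)}\le\norm{1/\tilde\gamma}_{\infty}\norm{(\tilde\gamma-\gamma)\nabla u_f}_{L^2(D)}.
\end{equation}
The second part of the next lemma is the classical Doob transform.

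\begin{lemma}\label{lem:change}\sl
\begin{enumerate}[label=(\alph*)]
\item If $\gamma_n\to\gamma$ in measure, with uniform positive upper and lower bounds, then $\Lambda_{\gamma_n}(f,g)\to\Lambda_\gamma(f,g)$ for all states, and $\omega_{\gamma_n}\to\omega_\gamma$ weakly.
\item If $h$ is a positive state and $H=u_h$, then $\omega_{\gamma H^2}=h\,\omega_\gamma/H(X_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the solutions converge in $H^1(D)$ by \eqref{eq:energy}. They are locally equicontinuous by the De Giorgi--Nash theorem, so they also converge at $X_0$.

For (b), put $u=u_{hf}$. The function $u/H$ lies in $H^1(D)\cap C(\overline D)$ and equals $f$ on $\partial D$. For $\phi\in C_c^\infty(D)$,
\[
\int_D\gamma H^2\nabla(u/H)\cdot\nabla\phi=\int_D\gamma\nabla u\cdot\nabla(H\phi)-\int_D\gamma\nabla H\cdot\nabla(u\phi)=0 .
\]
So $u/H$ is the solution for $\gamma H^2$ with data $f$. Now evaluate it at $X_0$.
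\end{proof}

We finish this section with the passage from $\Lambda_\gamma$ to $\gamma$. In a ball, the Dirichlet-to-Neumann map determines a bounded measurable conductivity if $d=2$ \cite{AP}, and a Lipschitz conductivity if $d\ge3$ \cite{CR}. The reduction to this case is standard. The boundary step follows an idea of Kohn and Vogelius \cite{KV}.

\begin{lemma}\label{lem:unique}\sl
The map $\gamma\mapsto\Lambda_\gamma$ is injective, with a Borel inverse, on the class of all conductivities if $d=2$, and on the class of Lipschitz conductivities if $d\ge3$.
\end{lemma}

\begin{proof}
Suppose that $\Lambda_\gamma=\Lambda_{\tilde\gamma}$. In the Lipschitz case we first show that $\gamma=\tilde\gamma$ on $\partial D$. Otherwise we may assume $\gamma-\tilde\gamma\ge\varepsilon>0$ in $D\cap B(x,\rho)$ for some $x\in\partial D$. Choose states $f_n$ supported in $\Delta(x,\rho/2)$ whose solutions $u_n=u_{f_n}$ are orthonormal in $H^1(D)$. Since $D$ is an extension domain \cite{Jo}, Rellich's theorem gives $u_n\to0$ in $L^2(D)$. Caccioppoli's inequality up to the boundary gives $\nabla u_n\to0$ in $L^2(D\setminus B(x,\rho))$. The Dirichlet principle now leads to the contradiction
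\[
0=(\Lambda_\gamma-\Lambda_{\tilde\gamma})(f_n,f_n)\ge\int_D(\gamma-\tilde\gamma)|\nabla u_n|^2\ge\varepsilon-o(1).
\]

In both cases we can therefore extend $\gamma$ and $\tilde\gamma$ to a ball $B\supset\overline D$, within the same class, so that they agree off $D$. For $v\in H^1(B)$, the minimum of $\int_B\gamma|\nabla(v+w)|^2$ over $w\in H^1_0(D)$ does not change if $\gamma$ is replaced by $\tilde\gamma$. This is the hypothesis when $v$ is Lipschitz, and it follows by density in general. Minimizing over $v$ with given trace, we see that the Dirichlet-to-Neumann maps of $B$ agree. Hence $\gamma=\tilde\gamma$.

Both classes are Borel subsets of $L^1(D)$, and $\gamma\mapsto\Lambda_\gamma$ is Borel by Lemma~\ref{lem:change}(a). The inverse is Borel by the Lusin--Souslin theorem.
\end{proof}

\section{Filtering the noise with the elliptic measure}\label{sec:white}

The error can be written as $\cE(f,g)=\WW(f\otimes g)$, where $\WW$ is a linear isometry from $\cH\otimes\cH$ onto a space of centered Gaussian variables. We will repeatedly use that $Z_n\to0$ almost surely whenever $\sum_n\EE Z_n^2<\infty$.

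The next three results hold both for $\cH=L^2(\sigma)$ and, on a smooth boundary, for $\cH=H^\beta(\partial D)$ with $\beta\le0$. In both cases
\begin{equation}\label{eq:variance}
\EE|\WW F|^2\le\norm{F}^2_{L^2(\sigma\otimes\sigma)} .
\end{equation}
First we check that Lemma~\ref{lem:local} survives the noise.

\begin{lemma}\label{lem:noisylocal}\sl
Almost surely, for all large $j$, all $y\in Y_j$ and all $\eta$ attached to $(j,y)$,
\[
\cN_\gamma(\psi_{j,y},\eta)=\big(1+O(2^{-\alpha\sqrt j})\big)\,\vartheta_{j,y}\int\eta\,\dd\omega .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:variance} and \eqref{eq:frostman}, the standard deviation of $\cE(\psi_{j,y},\eta)$ is $O(R_j^a)$. There are $O(2^{jd})$ such variables for each $j$, and each exceeds $j$ standard deviations with probability at most $2e^{-j^2/2}$. By the Borel--Cantelli lemma, almost surely all of them are $O(jR_j^a)$ for large $j$. By the lower bound in Lemma~\ref{lem:local}, they cause a relative error
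\[
O\big(j\,2^{-j(a-d+2)+(a+C)\sqrt j}\big).
\]
This is $O(2^{-\alpha\sqrt j})$ because $a>d-2$.
\end{proof}

By a \textit{quotient at} $x\in\partial D$ we mean a number $\theta_f(x)/\theta_{f_*}(x)$, where $f$ and $f_*$ are states vanishing near $x$ and $0\le f_*\not\equiv0$.

\begin{proposition}\label{prop:assemble}\sl
Let $g$ be a state. Suppose that, in some class of conductivities, all quotients at all points $y\in\bigcup_jY_j$ with $g(y)\ne0$ are recoverable. Then $\Lambda_\gamma(f,g)$ is recoverable in that class for every state $f$.
\end{proposition}

\begin{proof}
Assume first that $f$ and $g$ have disjoint supports. We claim that, almost surely,
\begin{equation}\label{eq:assemble}
\Lambda_\gamma(f,g)=-\lim_{j\to\infty}\sum_{y\in Y_j,\ g(y)\neq0}g(y)\,\frac{\theta_f(y)}{\theta_{1-\psi_{j,y}}(y)}\,\cN_\gamma(\psi_{j,y},\eta_{j,y}).
\end{equation}
Indeed, by Lemma~\ref{lem:noisylocal} the sum equals $\int\sum_y(g\theta_f)(y)\,\eta_{j,y}\,\dd\omega+o(1)$. The integrand tends uniformly to the continuous function $g\theta_f$, so the claim follows from Lemma~\ref{lem:current}. The right-hand side of \eqref{eq:assemble} involves only countably many measurements and recoverable quotients.

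For a general $f$, write
\[
\Lambda_\gamma(f,g)=\sum_{y,z\in Y_j}\Lambda_\gamma(f\eta_{j,y},g\eta_{j,z}).
\]
The terms with $|y-z|>4r_j$ are recoverable by the first case. In the other terms we replace $\Lambda_\gamma$ by $\cN_\gamma$. This creates the error $\WW F_j$, where
\[
F_j(x,x')=f(x)g(x')\sum_{|y-z|\le4r_j}\eta_{j,y}(x)\eta_{j,z}(x').
\]
This function is bounded by $\norm f_\infty\norm g_\infty$ and vanishes for $|x-x'|\ge8r_j$. By \eqref{eq:variance} and \eqref{eq:frostman}, $\EE|\WW F_j|^2\lesssim r_j^a$. Since $a>0$, the error tends to zero almost surely.
\end{proof}

The negative results rest on the following observation.

\begin{lemma}\label{lem:CM}\sl
Suppose that for each compact $K\subset D$ there is $C_K$ such that $\sup_K|u_f|\le C_K\norm f_\cH$ for all states $f$. If $\tilde\gamma=\gamma$ near $\partial D$, then the laws of $\cN_\gamma$ and $\cN_{\tilde\gamma}$ are mutually absolutely continuous.
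\end{lemma}

\begin{proof}
Let $K\subset D$ be a compact neighborhood of the support of $\tilde\gamma-\gamma$. By \eqref{eq:energy} and Caccioppoli's inequality,
\[
|(\Lambda_{\tilde\gamma}-\Lambda_\gamma)(f,g)|=\Big|\int_D(\tilde\gamma-\gamma)\nabla\tilde u_f\cdot\nabla u_g\Big|\le C\norm{u_f}_{L^2(K)}\norm{u_g}_{L^2(K)}
\]
for all states. Take an orthonormal basis $\{e_n\}$ of $\cH$ made of states. The hypothesis gives $\sum_n|u_{e_n}(X)|^2\le C_K^2$ for $X\in K$. Hence the bounded form $\Lambda_{\tilde\gamma}-\Lambda_\gamma$ has a square summable matrix, and it equals $(F|f\otimes g)$ for some $F\in\cH\otimes\cH$. By the Cameron--Martin theorem, the law of $\WW+(F|\,\cdot\,)$ is equivalent to that of $\WW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We start by estimating $\omega$ from the data. Set
\[
m_{j,y}=\int\eta_{j,y}\,\dd\omega>0,\qquad\sigma_{j,y}=\int\eta_{j,y}\,\dd\sigma>0 .
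\]
Fix $j_0\ge1$, and put $\mu_{j_0,y}=1$ for $y\in Y_{j_0}$. If $j\ge j_0$ and $y$ is the parent of $z\in Y_{j+1}$, define
\begin{equation}\label{eq:pilot}
\mu_{j+1,z}=\mu_{j,y}\left|\frac{\cN_\gamma(\psi_{j,y},\eta_{j+1,z})}{\cN_\gamma(\psi_{j,y},\eta_{j,y})}\right| .
\end{equation}
These measurements are Gaussian with positive variance, so almost surely all the $\mu_{j,y}$ are finite and positive. The unknown factor $\vartheta_{j,y}$ in Lemma~\ref{lem:noisylocal} cancels in \eqref{eq:pilot}. Therefore, for large $j$,
\[
\frac{\mu_{j+1,z}}{m_{j+1,z}}=\big(1+O(2^{-\alpha\sqrt j})\big)\frac{\mu_{j,y}}{m_{j,y}} .
\]
Since $\sum_j2^{-\alpha\sqrt j}<\infty$, there is an almost surely finite random variable $L$ with
\begin{equation}\label{eq:compare}
L^{-1}m_{j,y}\le\mu_{j,y}\le L\,m_{j,y}\qquad\text{for all }j\ge j_0\text{ and }y\in Y_j .
\end{equation}

To prove (a), consider for a surface ball $\Delta$ the observable quantities
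\[
S_j(\Delta)=\sum_{y\in Y_j\cap\Delta}\frac{\mu_{j,y}^2}{\sigma_{j,y}} .
\]
If $\phi\in C_c(\Delta)$, then \eqref{eq:compare} and the Cauchy--Schwarz inequality give
\[
\Big|\sum_{y\in Y_j}\phi(y)m_{j,y}\Big|\le L\,S_j(\Delta)^{1/2}\Big(\sum_{y\in Y_j}\phi(y)^2\sigma_{j,y}\Big)^{1/2}.
\]
The two sums tend to $\int\phi\,\dd\omega$ and $\int\phi^2\,\dd\sigma$. So if $\liminf_jS_j(\Delta)<\infty$, the measure $\omega|_\Delta$ has a density in $L^2(\sigma)$. In other words,
\begin{equation}\label{eq:diverge}
\Delta\cap\Sigma_\gamma\ne\emptyset\quad\Longrightarrow\quad S_j(\Delta)\to\infty .
\end{equation}
Conversely, suppose that $\omega=k\sigma$ near $\overline\Delta$, with $k\in L^2(\sigma)$. For large $j$ and $y\in Y_j\cap\Delta$ we have $m_{j,y}^2/\sigma_{j,y}\le\int k^2\eta_{j,y}\,\dd\sigma$, so $S_j(\Delta)$ is bounded. Thus $\partial D\setminus\Sigma_\gamma$ is almost surely the union of those $\Delta$, in a countable base of surface balls, for which $S_j(\Delta)$ is bounded. This proves (a).

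For (b), by Proposition~\ref{prop:assemble} and Lemma~\ref{lem:unique} it is enough to recover each quotient $\theta_f(x)/\theta_{f_*}(x)$ in the class of conductivities with $x\in\Sigma_\gamma$. Choose $\rho>0$ so that $f$ and $f_*$ vanish on $\Delta(x,5\rho)$, and run \eqref{eq:pilot} from a $j_0$ with $R_{j_0}\le\rho$. For $N\ge1$ put $\Delta_N=\Delta(x,\rho/N)$. Let $j=j(N)\ge j_0$ be the first index such that $r_j\le\rho/N$ and $S_j(\Delta_N)\ge N^2$. It exists almost surely by \eqref{eq:diverge}. Define
\begin{equation}\label{eq:filter}
g_N=\frac1{S_j(\Delta_N)}\sum_{y\in Y_j\cap\Delta_N}\frac{\mu_{j,y}}{\sigma_{j,y}}\,\eta_{j,y}.
\end{equation}
Then $g_N\ge0$ is supported in $\Delta(x,4\rho/N)$. By \eqref{eq:compare} and the convexity inequality $(\sum_yc_y\eta_{j,y})^2\le\sum_yc_y^2\eta_{j,y}$,
\begin{equation}\label{eq:snr}
L^{-1}\le\int g_N\,\dd\omega\le L,\qquad\norm{g_N}_{L^2(\sigma)}^2\le\frac1{S_j(\Delta_N)}\le\frac1{N^2}.
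\end{equation}
We understand $\cN_\gamma(f,g_N)$ as the corresponding finite combination of the measurements $\cN_\gamma(f,\eta_{j,y})$.

The state $g_N$ is random, so we check that it is independent of the errors $\cE(f,\cdot)$ and $\cE(f_*,\cdot)$. Every ancestor $y'\in Y_i$, $i\ge j_0$, of a point in $\Delta(x,\rho)$ satisfies $|y'-x|<\rho+2r_{j_0}\le3\rho$. Hence $g_N$ is a function of measurements $\cN_\gamma(\psi,\eta)$ in which $\psi$ vanishes off $\Delta(x,5\rho)$. Such $\psi$ are orthogonal to $f$ and $f_*$ in $L^2(\sigma)$. Jointly Gaussian families that are uncorrelated are independent, which proves the assertion. Conditioning on $g_N$, we get
\[
\EE|\cE(f,g_N)|^2=\norm f^2_{L^2(\sigma)}\,\EE\norm{g_N}^2_{L^2(\sigma)}\le N^{-2}\norm f_{L^2(\sigma)}^2 .
\]
So $\cE(f,g_N)\to0$ almost surely. By Lemma~\ref{lem:current} and \eqref{eq:snr},
\[
\cN_\gamma(f,g_N)=-\big(\theta_f(x)+o(1)\big)\int g_N\,\dd\omega ,
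\]
and the same holds for $f_*$. Therefore
\[
\lim_{N\to\infty}\frac{\cN_\gamma(f,g_N)}{\cN_\gamma(f_*,g_N)}=\frac{\theta_f(x)}{\theta_{f_*}(x)}
\]
almost surely. This proves (b).

If $\Sigma_\gamma=\emptyset$, compactness gives $\omega=k\sigma$ on all of $\partial D$, with $k\in L^2(\sigma)$. For $X$ in a compact set $K\subset D$ we have $|u_f(X)|\le C_K\int|f|\,\dd\omega\le C_K\norm k_{L^2(\sigma)}\norm f_{L^2(\sigma)}$. So (c) follows from Lemma~\ref{lem:CM}.
\end{proof}

We now show that the condition $\Sigma_\gamma=\partial D$ is widely satisfied.

\begin{proof}[Proof of Theorem~\ref{thm2}]
For a surface ball $\Delta$, define
\[
E_\Delta(\gamma)=\sup\Big\{\int\phi\,\dd\omega_\gamma:\ \phi\in C_c(\Delta),\ \norm\phi_{L^2(\sigma)}\le1\Big\}\in(0,\infty].
\]
This is the $L^2(\sigma)$ norm of the density of $\omega_\gamma|_\Delta$ if there is such a density, and it is infinite otherwise. It is lower semicontinuous under the convergence in Lemma~\ref{lem:change}(a). So the sets $\{E_\Delta>n\}$ are open in $C_+(\overline D)$. Their intersection, over $n\in\NN$ and $\Delta$ in a countable base, is the set in (a). By Baire's theorem it is enough to show that each of them is dense.

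Fix $\gamma_0\in C_+(\overline D)$ and $0<\kappa<1/2$. Let $\mathcal A$ be the set of $\gamma\in C_+(\overline D)$ that equal $\gamma_0$ near $\partial D$ and satisfy
\begin{equation}\label{eq:close}
(1-2\kappa)^2<\gamma/\gamma_0<(1+2\kappa)^2\quad\text{on }\overline D .
\end{equation}
As $\kappa$ is arbitrary, it suffices to prove that $E=\sup_{\mathcal A}E_\Delta$ is infinite. Suppose that it is finite. Take $\gamma\in\mathcal A$, write $\omega=k\sigma$ on $\Delta$, and let $K\subset D$ be a compact set off which $\gamma=\gamma_0$.

Since $\omega$ has no atoms, $L^2(\omega)$ contains an orthonormal sequence of functions with values $\pm1$. Approximating them, we find states $\phi_n$ with $|\phi_n|\le1$ such that $\phi_n\to0$ and $\phi_n^2\to1$ in the weak-$*$ topology of $L^\infty(\omega)$. Let $H_n$ be the solution for $\gamma$ with data $1+\kappa\phi_n$. Then $|H_n-1|\le\kappa$. Since $\omega^X\simeq\omega$, we have $H_n\to1$ pointwise in $D$, and uniformly on $K$ by equicontinuity. Hence $\gamma H_n^2$ satisfies \eqref{eq:close} for large $n$. By Lemma~\ref{lem:change}(b),
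\[
E_\Delta(\gamma H_n^2)^2=\frac1{H_n(X_0)^2}\int_\Delta(1+\kappa\phi_n)^2k\,\dd\omega\longrightarrow(1+\kappa^2)E_\Delta(\gamma)^2 .
\]
Now take $\zeta_i\in C_c(D)$ with $0\le\zeta_i\le1$, $\zeta_i=1$ on $K$, and $\zeta_i\to1$ pointwise in $D$. For fixed large $n$, the conductivities $\gamma H_n^{2\zeta_i}$ belong to $\mathcal A$ and tend pointwise to $\gamma H_n^2$. Lower semicontinuity gives $E_\Delta(\gamma H_n^2)\le E$. Letting $n\to\infty$ and taking the supremum over $\gamma\in\mathcal A$, we obtain $(1+\kappa^2)E^2\le E^2$. This contradiction proves (a).

For (b), suppose that $\omega=k\sigma$ on some surface ball. This ball has positive elliptic measure, so it contains a Lebesgue point $x$ of $k$ with $k(x)>0$. For small $r$, let $A=A(x,r)$, let $y\in\partial D$ be a point nearest to $A$, and put $\delta=|A-y|\simeq r$. For $0<t<1$, the point $A_t=y+t(A-y)$ is at distance $t\delta$ from $\partial D$. By \ref{P1} and Harnack chains,
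\begin{equation}\label{eq:touch}
\frac{\omega(\Delta(y,t\delta))}{\omega(\Delta(y,\delta))}\simeq t^{d-2}\frac{G(A_t)}{G(A)},
\end{equation}
with constants independent of $t$ and $r$. We fix $t$ and let $r\to0$.

Both surface balls lie in $\Delta(x,3r)$, and $\int_{\Delta(x,3r)}|k-k(x)|\,\dd\sigma=o(r^a)$. So the upper limit of the left-hand side of \eqref{eq:touch} is $\lesssim t^a$.

On the other hand, $Z\mapsto G(A+\delta Z)/G(A)$ is a positive solution in the unit ball, for a conductivity that tends uniformly to the constant $\gamma(x)$. By the Harnack, De Giorgi--Nash and Caccioppoli estimates, every sequence $r\to0$ has a subsequence along which these functions converge locally uniformly to a positive harmonic function $v$ with $v(0)=1$. The classical Harnack inequality gives $v(Z)\ge2^{1-d}(1-|Z|)$. So the lower limit of the right-hand side of \eqref{eq:touch} is $\gtrsim t^{d-1}$.

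We conclude that $t^{d-1}\lesssim t^a$ for all $0<t<1$. This is false because $a>d-1$, and (b) follows.
\end{proof}

\section{Filtering the noise with wave packets}\label{sec:packets}

In this section $\partial D$ is smooth, $\gamma\in C^s_+(\overline D)$, and $\ell$ is the integer with $\ell-1<s<\ell$. We use three regularity results. By Schauder theory \cite{GT}, $\norm{u_f}_{C^{s+1}(\overline D)}\le C\norm f_{C^{s+1}(\partial D)}$, and the density of $\omega^X$ is bounded in $C^s(\partial D)$ for $X$ in compact subsets of $D$. By the boundary point lemma for H\"older coefficients \cite{ApN}, $\partial_\nu G<0$, so the density of $\omega$ is positive. Finally, Terracini, Tortone and Vita \cite{TTV} proved that, for $C^s$ coefficients, the quotient of two solutions vanishing on a piece of the boundary is $C^{s+1}$ up to that piece, provided that the denominator is positive with non-zero normal derivative. Hence
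\begin{equation}\label{eq:higher}
\theta_f\in C^{s+1}_{\rm loc}(\partial D\setminus\supp f).
\end{equation}
So $\theta_f$ is smoother than the density of $\omega$, and all currents share the same roughness.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Fix $x\in\partial D$ and smooth coordinates $t\in\RR^{d-1}$, $|t|<3$, centered at $x$. For $|t|<2$ we write $\dd\omega=k(t)\,\dd t$, where $k\in C^s(\RR^{d-1})$ and $k(0)>0$. Choose a smooth $\chi\ge0$ supported in the unit ball, with integral one. Set
\[
\chi_N(t)=N^{d-1}\chi(Nt),\qquad I_N=\{j\in\NN:2^N<j\le2^{N+1}\}.
\]
Our states are the averages of wave packets
\[
g_N(t)=2^{-N}\sum_{j\in I_N}2^{js}\chi_N(t)\cos(2^jt_1),
\]
and we write $c_N(\gamma)=\int g_N\,\dd\omega_\gamma$. We need two estimates.

\begin{lemma}\label{lem:packets}\sl
One has $\norm{g_N}_{H^{-s}(\partial D)}\lesssim N^{s+d}2^{-N/2}$. Moreover, if $b\in C^\ell$ is supported in the unit ball and $\lambda\ge1$, then
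\begin{equation}\label{eq:osc}
\Big|\int b(t)k(t)\cos(\lambda t_1)\,\dd t\Big|\lesssim\lambda^{-s}\norm b_{L^1}+\lambda^{-\ell}\norm b_{C^\ell},
\end{equation}
with a constant independent of $b$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $e=(1,0,\dots,0)$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. We have $|\widehat{\chi_N}(\xi)|\lesssim N^{s+d}\langle\xi\rangle^{-s-d}$ and $2^{js}\lesssim\langle\xi\rangle^s\langle\xi\pm2^je\rangle^s$. Therefore
\[
\langle\xi\rangle^{-s}|\widehat{g_N}(\xi)|\lesssim N^{s+d}2^{-N}\sum_{j\in I_N}\sum_\pm\langle\xi\pm2^je\rangle^{-d}.
\]
The double sum is bounded uniformly in $N$, and its integral over $\RR^{d-1}$ is $O(2^N)$. So its $L^2$ norm is $O(2^{N/2})$, which proves the first claim.

For the second, put $\tau=\pi/\lambda$ and $\delta F(t)=F(t+\tau e)-F(t)$. Replacing $F$ by $\delta F$ multiplies $\int F\cos(\lambda t_1)\,\dd t$ by $-2$. It is thus enough to bound the $L^1$ norm of
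\[
\delta^\ell(bk)(t)=\sum_{i=0}^\ell\binom\ell i\,\delta^ib(t)\,\delta^{\ell-i}k(t+i\tau e).
\]
The term with $i=0$ is $O(\tau^s|b(t)|)$. The others are $O(\tau^\ell\norm b_{C^\ell})$, because $k\in C^{\ell-1}$, and they are supported in a fixed ball.
\end{proof}

Let $\beta\le-s$, and let $f$ be a state vanishing near $x$. By the first part of the lemma, $\sum_NN^2\,\EE|\cE(f,g_N)|^2<\infty$, so $\cE(f,g_N)=o(1/N)$ almost surely. For large $N$, apply \eqref{eq:osc} to $b=\chi_N(\theta_f-\theta_f(x))$. By \eqref{eq:higher}, $\norm b_{L^1}\lesssim1/N$ and $\norm b_{C^\ell}\lesssim N^{d-1+\ell}$. Hence
\[
\Big|\int g_N\,(\theta_f-\theta_f(x))\,\dd\omega\Big|\lesssim\frac1N+N^{d-1+\ell}\,2^{-2^N(\ell-s)}\lesssim\frac1N .
\]
Together with Lemma~\ref{lem:current}, this shows that almost surely
\begin{equation}\label{eq:asymp}
\cN_{\beta,\gamma}(f,g_N)=-\theta_f(x)\,c_N(\gamma)+O(1/N).
\end{equation}

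Define
\[
\mathcal O_{x,n}=\bigcup_{N\ge n}\big\{\gamma\in C^s_+(\overline D):|c_N(\gamma)|>N^{-1/4}\big\},\qquad\mathcal G_x=\bigcap_{n\ge1}\mathcal O_{x,n}.
\]
Let $\gamma\in\mathcal G_x$, and consider a quotient $\theta_f(x)/\theta_{f_*}(x)$. By \eqref{eq:asymp}, almost surely there are infinitely many $N$ with $|\cN_{\beta,\gamma}(f_*,g_N)|\ge N^{-1/2}$. These $N$ are identified from the data, and $|c_N(\gamma)|\gtrsim N^{-1/2}$ for all large ones. Along them, \eqref{eq:asymp} gives
\[
\frac{\cN_{\beta,\gamma}(f,g_N)}{\cN_{\beta,\gamma}(f_*,g_N)}\longrightarrow\frac{\theta_f(x)}{\theta_{f_*}(x)} .
\]
Let $\mathcal G$ be the intersection of the sets $\mathcal G_x$ over the countably many $x\in\bigcup_jY_j$. By Proposition~\ref{prop:assemble}, $\Lambda_\gamma$ is recoverable in $\mathcal G$. By Lemma~\ref{lem:unique}, so is $\gamma$ if $d=2$ or $s>1$. Each $\mathcal O_{x,n}$ is open by Lemma~\ref{lem:change}(a). To finish the proof of (a), it remains to show that it is dense.

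Fix $\gamma\in C^s_+(\overline D)$ and $0<\kappa<1$. Let $0\le\zeta\le1$ be smooth, supported in $|t|<2$ and equal to $1$ for $|t|\le1$. Let $v_j$ be the solution for $\gamma$ with data $\zeta(t)\cos(2^jt_1)$, and set
\[
H_N=1+\kappa\sum_{j\in I_N}2^{-js}v_j .
\]
We have $\norm{v_j}_\infty\le1$ and $\norm{v_j}_{C^{s+1}}\lesssim2^{j(s+1)}$. By interpolation, $\norm{v_j}_{C^i}\lesssim2^{ji}$ for $0\le i\le\ell$. Hence $H_N\to1$ in $C^{\ell-1}(\overline D)$. The increments between $X$ and $Y$ of the derivatives of $H_N$ of order $\ell-1$ are at most a constant times
\[
\kappa\sum_{j\ge1}2^{-js}\min\big(2^{j(\ell-1)},\,2^{j\ell}|X-Y|\big)\lesssim\kappa|X-Y|^{s-\ell+1}.
\]
Therefore $H_N>0$ for large $N$, and $\norm{\gamma H_N^2-\gamma}_{C^s}\lesssim\kappa$ with a constant independent of $N$ and $\kappa$. By Lemma~\ref{lem:change}(b),
\begin{multline*}
H_N(X_0)\,c_N(\gamma H_N^2)-c_N(\gamma)\\
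=\kappa\,2^{-N}\sum_{i,j\in I_N}2^{(j-i)s}\int\chi_N(t)k(t)\cos(2^jt_1)\cos(2^it_1)\,\dd t .
\end{multline*}
We write each product of cosines as a sum. The constant terms, which occur only for $i=j$, contribute $\frac\kappa2\int\chi_Nk\,\dd t$, and this tends to $\kappa k(0)/2$. Every other term has frequency at least $2^{j-1}$, so its integral is $O(2^{-js})$ by \eqref{eq:osc} with $b=\chi_N$. These terms contribute $O(\sum_{i\in I_N}2^{-is})=o(1)$ in total. Since $H_N(X_0)\to1$, for all large $N$ we get
\[
\max\big(|c_N(\gamma)|,\,|c_N(\gamma H_N^2)|\big)\ge\kappa k(0)/5>N^{-1/4}.
\]
So $\mathcal O_{x,n}$ contains a conductivity within distance $O(\kappa)$ of $\gamma$. This proves the density, and (a) follows from Baire's theorem.

Finally, let $-s<\beta\le0$. Then $C^s(\partial D)\subset H^{-\beta}(\partial D)$, so the densities of $\omega^X$ are bounded in $H^{-\beta}(\partial D)$ for $X$ in any compact $K\subset D$. Hence $\sup_K|u_f|\le C_K\norm f_{H^\beta(\partial D)}$, and (b) follows from Lemma~\ref{lem:CM}.
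\end{proof}

\end{document}
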